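\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Distribution of Missing Sums in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ contain each point of $\N^d$ independently with probability $p=1-q$, and let $y(k)$ be the probability that $A+A$ misses exactly $k$ points. In dimension one, Lazarev, Miller and O'Bryant conjectured that the number of missing sums has an exponential decay rate, and for subsets of a long interval they found a divot in its distribution. Green and Morris later determined the rate.

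We treat every $d\ge2$. Writing $k=\binom{2t+d-1}{d}+r$ with $t$ maximal, we prove that
\[
y(k)=q^{\binom{t+d-1}{d}+r/2^d}\exp\big(-\Theta(r^{1-1/d})+O(1)\big).
\]
This gives the decay rate, an explicit second term of surface order, and an oscillating third term. In particular, for every $p$ there are infinitely many divots, of unbounded depth. Conditioned on missing $k$ sums, $A$ avoids a simplex, which we locate to within a bounded number of lattice layers. In the plane we obtain a self-similar asymptotic formula valid for all $k$. The proofs combine boundary terms for the discrete Brunn--Minkowski inequality with a container argument whose errors are of less than surface order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sumset of $X\subseteq\Z^d$ is $X+X:=\{x+y:x,y\in X\}$. Let $\N=\{0,1,2,\dots\}$ and choose $A\subseteq\N^d$ at random. Almost surely $A+A$ contains all but finitely many points of $\N^d$. How likely is it to miss exactly $k$ of them, and what does $A$ look like when it does?

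In dimension one much is known. For a uniformly chosen subset of a long interval, Martin and O'Bryant \cite{MO} computed the expected number of missing sums, and Zhao \cite{Zh} proved that this number has a limiting distribution $m(k)$. Lazarev, Miller and O'Bryant \cite{LMO} gave exponential upper and lower bounds for $m(k)$ and conjectured that it has an exponential rate of decay. By a large computation they also established the \emph{divot} $m(7)<m(6)<m(8)$. Other densities are considered in \cite{Ch}. Green and Morris \cite{GM} found the rate: the sumset of a uniformly random subset of $\N$ misses $k$ elements with probability $2^{-k/2+o(k)}$. Their theorem was extended to sparse random sets by Campos, Collares, Morris, Morrison and Souza \cite{CCMMS} and by Nenadov and Verlinde \cite{NV}. In higher dimensions, Do et al.\ \cite{Do} studied subsets of dilated polytopes with a fixed number of missing sums and differences. We know of no earlier work on large $k$ when $d\ge2$.

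The new difficulty is a degeneracy. If $A$ avoids a region whose complement in the orthant is convex, then $A+A$ avoids a region $2^d$ times as large. The Brunn--Minkowski inequality suggests that this is optimal (see \cite{KT} for such regions), and to first order \emph{all} of these regions do equally well. The competition among them is decided by terms of surface order $k^{1-1/d}$. But there are already $\exp(\Theta(k^{1-1/d}))$ downward closed sets of size $k$, so a union bound over shapes loses as much as we are trying to measure. The container arguments of \cite{NV} use fingerprints of size about $\sqrt k$, which in the plane is again too large.

The rest of this introduction states the results. In \S\ref{sec:corners} we study the corners created by removing a simplex and prove the lower bound. In \S\ref{sec:iso} we prove two deterministic inequalities, which we turn into probability estimates in \S\ref{sec:exp}. In \S\ref{sec:shape} we show that the simplex wins the competition. We deduce the main theorems in \S\ref{sec:main} and close with open problems in \S\ref{sec:future}.

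\subsection{Terminology and Theorems}

Fix $d\ge2$ and $0<p<1$, and put $q:=1-p$. All constants may depend on $d$ and $p$, and $c$ denotes a positive constant which may change from line to line. The random set $A$ contains each point of $\N^d$ independently with probability $p$. We set
\[
M:=|\N^d\setminus(A+A)|,\qquad y(k):=\pp(M=k).
\]
Let $\|x\|$ be the sum of the coordinates of $x$, and define
\[
T_t:=\{x\in\N^d:\|x\|<t\},\qquad \beta(t):=\binom{t+d-1}{d},
\]
so that $|T_t|=\beta(t)$ for $t\in\N$. If $A$ avoids $T_t$, then $A+A$ avoids $T_{2t}$. Given $k$, we write
\begin{equation}\label{eq:ktr}
k=\beta(2t)+r,\qquad t,r\in\N,\quad t\text{ as large as possible}.
\end{equation}
Thus $2t=(d!\,k)^{1/d}+O(1)$ and $r\ll 1+t^{d-1}$.

\begin{thm}\label{thm:main}
There are $c_1,c_2>0$ such that for all $k$,
\[
q^{\beta(t)+r/2^d}\exp\big(-c_1r^{1-1/d}\big)\ \ll\ y(k)\ \ll\ q^{\beta(t)+r/2^d}\exp\big(-c_2r^{1-1/d}\big).
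\]
\end{thm}

We have $\beta(t)+r/2^d=k/2^d+\zeta(t)$, where $\zeta(t):=\beta(t)-2^{-d}\beta(2t)$ is a polynomial with leading term $t^{d-1}/(4(d-2)!)$. This yields the analogue of the Green--Morris theorem, together with its second term.

\begin{cor}\label{cor:two}
As $k\to\infty$,
\[
\log_q y(k)=\frac{k}{2^d}+a_d\,k^{1-1/d}+O\big(k^{(1-1/d)^2}\big),\qquad a_d:=\frac{(d!)^{1-1/d}}{2^{d+1}(d-2)!},
\]
and the order of the error term is best possible.
\end{cor}

\subsection{Shape and Self-Similarity}

Let $\ord A:=\min\{\|x\|:x\in A\}$. If $M=k$ then $\ord A\le t$. This trivial bound is nearly always close to the truth.

\begin{thm}\label{thm:shape}
There are $B,c>0$ such that $\pp(\ord A\ge t-B\mid M=k)\to1$ as $k\to\infty$. If $d=2$, or if $k$ is restricted to values with $r\le ct^{d-1}$, then $\pp(\ord A=t\mid M=k)\to1$.
\end{thm}

Removing $T_t$ replaces the corner of $\N^d$ by $d$ new corners, each a copy of the old one. The original problem then recurs at each of them. We write $y^{*j}$ for the $j$-fold convolution of $y$.

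\begin{thm}\label{thm:self}
As $k\to\infty$ through values with $r\le t^{1+1/d}$, we have $y(k)\sim q^{\beta(t)}y^{*d}(r)$. When $d=2$ this covers all large $k$:
\[
y\big(t(2t+1)+r\big)\ \sim\ q^{t(t+1)/2}\sum_{i=0}^r y(i)y(r-i)\qquad\text{uniformly for }0\le r\le4t+2.
\]
\end{thm}

For $d\ge3$ and larger $r$ we do not obtain an asymptotic formula; see \S\ref{sec:future}.

\subsection{Finite sets and the divots}

Let $m_n(k)$ be the probability that the sumset of $A\cap[0,n-1]^d$ misses exactly $k$ points of $[0,2n-2]^d$, and let $m(k):=\lim_{n\to\infty}m_n(k)$.

\begin{thm}\label{thm:divots}
The limit $m(k)$ exists and satisfies the bounds of Theorem \ref{thm:main}. As $t\to\infty$, both
\[
\frac{y(\beta(2t)-1)}{y(\beta(2t))}\qquad\text{and}\qquad\frac{m(\beta(2t)-1)}{m(\beta(2t))}
\]
are $\exp\big(-\Theta(t^{(d-1)^2/d})\big)$. In particular, both distributions have infinitely many modes.
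\end{thm}

The mechanism is visible in the plane. Deleting the triangle $T_t$ destroys almost four sums per point deleted. Deleting a further $j\le t$ points from one end of the line $\|x\|=t$ destroys only $3j$ more. An unfinished layer is so inefficient that it can be far harder to miss $k-1$ sums than to miss $k$.

\section{Simplices and Their Corners}\label{sec:corners}

Let $\Omega_t:=\N^d\setminus T_t$, and let $\pp_t$ be the law of $A$ conditioned on $A\subseteq\Omega_t$. The \emph{layer} $L_j:=\{x\in\N^d:\|x\|=j\}$ has $\ell_j=\binom{j+d-1}{d-1}$ points. When $t$ is understood and $X\subseteq\Omega_t$, we write
\[
F(X):=\Omega_{2t}\setminus(X+X).
\]
We call $X$ \emph{grounded} if $t=0$ or $X$ meets $L_t$. Let $\cE(t,r)$ be the event that $A$ is grounded and $|F(A)|=r$; here $t$ and $r$ need not come from \eqref{eq:ktr}. Then $y(r)=\pp_0(\cE(0,r))$, and for $t\ge1$,
\begin{equation}\label{eq:order}
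\pp\big(M=\beta(2t)+r,\ \ord A=t\big)=q^{\beta(t)}\,\pp_t(\cE(t,r)).
\end{equation}

A representation $z=x+y$ is \emph{balanced} if $|x_i-y_i|\le1$ for all $i$ and $\big|\|x\|-\|y\|\big|\le1$. One is obtained by rounding the halves of the odd coordinates alternately up and down. If $z\in\Omega_{2t}$, both summands lie in $\Omega_t$.

For $x\in\Omega_t$, let $\psi_i(x)\in\N^d$ be obtained by replacing $x_i$ with $\|x\|-t$. For a sum $z\in\Omega_{2t}$ we instead replace $z_i$ with $\|z\|-2t$, so that $\psi_i(x+y)=\psi_i(x)+\psi_i(y)$. Put
\[
V(R):=\{x\in\Omega_t:\min_i\|\psi_i(x)\|<R\},\qquad W(R):=\{z\in\Omega_{2t}:\min_i\|\psi_i(z)\|<R\}.
\]
For $i\ne j$ we have $\|\psi_i(x)\|+\|\psi_j(x)\|\ge t$. Hence for $R\le t/2$ each of $V(R)$ and $W(R)$ consists of $d$ disjoint pieces, and $\psi_i$ maps the $i$th piece bijectively onto $T_R$. The missing sums in $W(R)$ are therefore distributed as $d$ independent copies of the missing sums in $T_R$ under $\pp_0$. We now follow the fringe method of \cite{MO,Zh}, but keep the error relative.

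\begin{lem}\label{lem:far}
Fix $0<\alpha\le1/2$ and let $t$ be large. Every $z\in\Omega_{2t}\setminus W(\alpha t)$ is the sum of $\gg_\alpha\|z\|$ disjoint pairs of points of $\Omega_t\setminus V(\alpha t/4)$, all lying on the union of two lines. The same holds for $z\in\N^d\setminus T_{\alpha t}$, with pairs in $\N^d\setminus T_{\alpha t/4}$.
\end{lem}

\begin{proof}
Say $z_1$ is the largest coordinate, so that $\nu:=\|\psi_1(z)\|=\min_i\|\psi_i(z)\|$. Since $\nu\ge\max(\alpha t,\|z\|-2t)$, we have $\nu\gg\|z\|$. Some coordinate of $\psi_1(z)$, say the $j$th, is at least $\nu/d$. Let $v=e_1$ if $j=1$, and $v=e_1-e_j$ otherwise. Starting from a balanced representation $z=x+y$, take the pairs $\{x+av,y-av\}$ for $1\le a\le c\|z\|$. If $c$ is small, these points lie in $\Omega_t$, and each $\|\psi_i\|$ is at least $\nu/2-2a-O(1)\ge\nu/4$ on them. For the second statement take $v=e_1$.
\end{proof}

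In particular, each such $z$ is missing with probability at most $e^{-c\|z\|}$.

\begin{lem}\label{lem:glue}
Let $F_1,\dots,F_d$ be independent copies of $\N^d\setminus(A+A)$ under $\pp_0$. Uniformly in $r$,
\[
\pp_t\big(|F(A)|=r,\ F(A)\subseteq W(t/8)\big)=\big(1+O(e^{-ct})\big)\,\pp\Big(\sum_i|F_i|=r,\ \text{all }F_i\subseteq T_{t/8}\Big).
\]
\end{lem}

\begin{proof}
Condition on $A\cap V(t/8)$, which determines the missing sums in $W(t/8)$. The event that no sum in $W(t/2)\setminus W(t/8)$ is missing is increasing. So is the event that no sum outside $W(t/2)$ is missing, and by Lemma \ref{lem:far} the latter has conditional probability $1-O(e^{-ct})$. Increasing events are positively correlated, by Harris's inequality \cite{Ha}. Hence ignoring the sums outside $W(t/2)$ changes the left side by a factor $1+O(e^{-ct})$. In the same way we may ignore the sums outside $T_{t/2}$ on the right. The two resulting probabilities are equal.
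\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $\tilde y(k)$ be the probability that $M=k$ and all missing sums lie in $T_{2dk^{1/d}}$. We first check that $\tilde y(k)>0$. List $\N^d$ in order of increasing $\|x\|$, and obtain $C$ by deleting the $k$ points which follow the origin. These points lie in $T_{2dk^{1/d}}$, and $C+C=C$. Given $A\subseteq C$, the probabilities that the individual $z\in C$ are missing are less than $1$ and summable. By Harris's inequality, $A+A=C$ with positive probability.

For large $k$ we have $2dr^{1/d}\le t/8$ and $T_{2t}\cup W(t/8)\subseteq T_{3t}\subseteq T_{2dk^{1/d}}$. Putting all $r$ remaining missing sums at one corner, Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:rec}
\tilde y(k)\ \ge\ \tfrac12\,y(0)^{d-1}q^{\beta(t)}\,\tilde y(r).
\end{equation}
Thus $\varphi(k):=-\log\big(\tilde y(k)q^{-k/2^d}\big)$ satisfies $\varphi(k)\le\varphi(r)+O(k^{1-1/d})$, where $r\le k/2$. By induction $\varphi(k)\le O(1+k^{1-1/d})$. Using this bound for $\varphi(r)$ in \eqref{eq:rec} finishes the proof.
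\end{proof}

\section{Isoperimetric Bounds}\label{sec:iso}

For a finite set of \emph{holes} $H\subseteq\Omega_t$, let $R_H(z)$ be the number of ordered pairs in $\Omega_t\setminus H$ with sum $z$. For finite $Z\subseteq\Omega_{2t}$, let $\tau(H,Z):=\sum_{z\in Z}R_H(z)$. We call $X\subseteq\Omega_t$ a \emph{lower set} of $\Omega_t$ if $X\cup T_t$ is downward closed. Let $\pi_i$ delete the $i$th coordinate, and put
\[
\partial X:=\sum_{i=1}^d|\pi_iX|.
\]
The Loomis--Whitney inequality gives $\partial X\ge|X|^{1-1/d}$. Lines parallel to $e_d$ are called \emph{vertical}. We index them by $x\in\N^{d-1}$; the line $x$ enters $\Omega_t$ at height $(t-\|x\|)_+$.

Our arguments rest on the following count. Suppose two half-lines with the same direction contain $a$ and $b$ holes. Then the point $j$ steps beyond the sum of their initial points has at least
\begin{equation}\label{eq:line}
(j+1-a-b)_+
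\end{equation}
representations using one non-hole from each. Equality holds if the holes form initial segments.

We need two kinds of compression. Their use for sumsets, and their combination with the Brunn--Minkowski inequality, follow \cite{BL,GT}.

\begin{lem}\label{lem:axis}
For every finite $H\subseteq\Omega_t$ there is a lower set $H^*$ of the same size such that $R_{H^*}\le R_H$ everywhere and $|H^*\cap T_s|\ge|H\cap T_s|$ for all $s$. The function $R_{H^*}$ is nondecreasing in each coordinate, and strictly increasing once it is positive.
\end{lem}

\begin{proof}
For $i=1,\dots,d$ in turn, move the holes on each half-line of $\Omega_t$ parallel to $e_i$ to its beginning. Each step preserves downward closure in the earlier directions, and by \eqref{eq:line} it does not increase $R$. Now if $z=x+y$ with $x,y\in\Omega_t\setminus H^*$, then $z+e_i=(x+e_i)+y$. The pair with $x_i$ least gives the further representation $x+(y+e_i)$.
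\end{proof}

Call $Z$ \emph{settled} if $z-e_i+e_d\in Z$ whenever $z\in Z$, $i<d$ and $z_i>0$. For a settled set,
\begin{equation}\label{eq:settled}
|\{z\in Z\cap L_j:z_d=a\}|\ \ll\ |Z\cap L_j|/j\qquad(0\le a\le j/2).
\end{equation}
Indeed, each such $z$ has $z_i\ge j/2d$ for some $i<d$. For fixed $i$, the segments issuing from these points in the direction $e_d-e_i$ are disjoint, lie in $Z\cap L_j$, and have at least $j/2d$ points.

\begin{lem}\label{lem:layer}
For finite $H\subseteq\Omega_t$ and $Z\subseteq\Omega_{2t}$ there are sets $\tilde H,\tilde Z$, with the same numbers of points in each layer as $H,Z$, such that $\tilde Z$ is settled and $\tau(\tilde H,\tilde Z)\le4^{d-1}\tau(H,Z)$.
\end{lem}

\begin{proof}
For $i=1,\dots,d-1$ in turn, push $H$ and $Z$ as far as possible in the direction $e_d-e_i$. The final $Z$ is settled. It suffices to show that in one step the contribution to $\tau$ of any two parallel segments grows by a factor of at most $4$.

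Let the segments have $a$ and $b$ holes and sets of non-holes $X$ and $Y$. Let their sum contain $a+b+h$ points of $Z$. If $h\le0$, or if $X$ or $Y$ is empty, the new contribution is zero. Otherwise it is at most $h\min(h,|X|,|Y|)\le2sh$, where $s:=\min(\lceil h/2\rceil,|X|,|Y|)$. Pollard's theorem \cite{Po} states that
\[
\sum_z\min\big(s,\ |X\cap(z-Y)|\big)\ \ge\ s(|X|+|Y|-s)
\]
for finite sets of integers and $1\le s\le\min(|X|,|Y|)$. The sum of the segments has $|X|+|Y|-1-h$ points outside $Z$. So the old contribution was at least $s(h+1-s)\ge sh/2$.
\end{proof}

\subsection{Sums with no representations}

The next result says that a hole destroys at most $2^d$ sums on average, and that the shortfall controls the surface area.

\begin{prop}\label{prop:exact}
Let $t$ be zero or large, and let $C=\Omega_t\setminus H$ be grounded, with $H$ finite. Put $D:=2^d|H|-|F(C)|$ and $G:=F(\Omega_t\setminus H^*)$. Then $G$ is a lower set of $\Omega_{2t}$ containing $F(C)$, and
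\[
|G|\le2^d|H|,\qquad \partial G\ll D+|H|/t.
\]
When $t=0$ the term $|H|/t$ is omitted.
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:axis}. Every line parallel to $e_i$ which meets $G$ does so in $\{z_i=0\}$ or in $L_{2t}$. A balanced representation of a point of $G$ uses a point of $H^*$, and each hole is used $O(1)$ times. Therefore
\begin{equation}\label{eq:bdry}
\partial G\ \ll\ \sum_i|H^*\cap\{x_i=0\}|+|H^*\cap L_t|.
\end{equation}

\emph{The sides.} Let $a(x)$ and $g(z)$ count the points of $H^*$ and $G$ on the vertical lines $x$ and $z$. If $z=x+y$ is balanced, then $\|x\|$ and $\|y\|$ are both at most $t$ or both at least $t$. The entry heights therefore add, and \eqref{eq:line} gives $g(z)\le a(x)+a(y)$. Average this over the balanced representations of $z$, and sum over $z\in\N^{d-1}$.

The law of $x-y$ depends only on $z\bmod2$. So if $z$ ran over all of $\Z^{d-1}$, each $x$ would occur as first summand with total weight $2^{d-1}$. The point $z=2x-e_i$ contributes $1/2$ to this weight, and it lies outside $\N^{d-1}$ when $x_i=0$. Thus
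\[
|G|\ \le\ 2^d|H|-\sum_{i<d}|H^*\cap\{x_i=0\}|.
\]
The same holds with any coordinate in place of the last. Hence the sum in \eqref{eq:bdry} is $O(D)$, and $|G\setminus F(C)|\le D$. This settles the case $t=0$.

\emph{The first incomplete layer.} Let $t$ be large, write $h_j=|H^*\cap L_j|$ and $g_j=|G\cap L_j|$, and let $s\ge t$ be least with $h_s<\ell_s$. We claim that
\begin{equation}\label{eq:hs}
h_s\ \ll\ D+|H|/t.
\end{equation}
Put $v_j=j^{d-1}/(d-1)!$ and $u_j=\min(1,h_j/v_j)$. Take a uniform point $x\in L_{j+1}$ and subtract $e_i$ with probability $x_i/(j+1)$. The result is uniform on $L_j$. Hence $h_j/\ell_j$ is nonincreasing for $j\ge t$, and so is $u_j$.

Apply Lemma \ref{lem:layer} to get $\tilde H,\tilde G$ with $\tau(\tilde H,\tilde G)=0$. Identify each layer with its image under $\pi_d$, and for $j\ge s$ let
\[
X_j:=\{\xi\in\R_{\ge0}^{d-1}:\|\xi\|\le j,\ \lfloor\xi\rfloor\notin\tilde H\cap L_j\}.
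\]
This set is nonempty and has volume at least $v_j(1-u_j)$. Since $\tilde G$ is settled and $\lfloor\xi+\eta\rfloor\ge\lfloor\xi\rfloor+\lfloor\eta\rfloor$, the set $X_j+X_{j'}$ avoids the cubes $z+[0,1)^{d-1}$ with $z\in\tilde G\cap L_{j+j'}$. By \eqref{eq:settled}, all but a fraction $O(1/t)$ of these cubes lie in the simplex $\|\xi\|\le j+j'$. So
\[
(1-O(1/t))\,g_{j+j'}\ \le\ v_{j+j'}-\vol(X_j+X_{j'}).
\]
We apply the Brunn--Minkowski inequality with $j'=j$ and with $j'=j+1$. In the second case we also use $(\frac{a+b}2)^{d-1}\ge a^{d-1}+2^{1-d}(b^{d-1}-a^{d-1})$ for $0\le a\le b$. This gives
\begin{align*}
(1-O(1/t))\,g_{2j}&\le2^{d-1}h_j,\\
(1-O(1/t))\,g_{2j+1}&\le v_{2j+1}\big(u_j-2^{1-d}(u_j-u_{j+1})\big)\le(1+O(1/t))2^{d-1}h_j-v_s(u_j-u_{j+1}).
\end{align*}
For $t\le j<s$ we simply have $g_{2j}+g_{2j+1}\le\ell_{2j}+\ell_{2j+1}\le2^dh_j$. Summing over $j$ gives $v_su_s\le D+O(|H|/t)$. Since $h_s<\ell_s\ll v_s$, this proves \eqref{eq:hs}.

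\emph{Using groundedness.} If $s=t$ we are done by \eqref{eq:bdry}. Suppose $s>t$, and take $x_0\in C\cap L_t$. For each $y\in C\cap T_{s+1}$ the sum $x_0+y$ lies in $T_{2s}$, hence in $G\setminus F(C)$. There are thus at most $D$ such $y$. By Lemma \ref{lem:axis}, $\ell_s-h_s\le D$. Therefore $h_t\le\ell_s\le h_s+D$, and we are again done.
\end{proof}

\subsection{Sums with few representations}

Containers will only tell us that the missing sums have \emph{few} representations. The argument above would then lose a bounded amount on every line, which is too much. We repair it by spreading the comparison over many pairs of lines while keeping the boundary term.

\begin{lem}\label{lem:kernel}
For $0<\theta\le1/2$ there is a symmetric function $K\ge0$ on $\N^{d-1}\times\N^{d-1}$ such that
\begin{enumerate}
\item $\sum_yK(x,y)=2^{d-1}$ for every $x$;
\item $\sum_{x+y=z}K(x,y)=\big(1+\frac{1-\theta}2\big)^{|\{i:z_i=0\}|}$ for every $z$;
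\item $K(x,y)\ll(\theta\|x+y\|)^{-1/2}$ when $x+y\neq0$;
\item $\sum_{x+y=z}K(x,y)\big|\|x\|-\|y\|\big|\ll1+\sqrt{\theta\|z\|}$.
\end{enumerate}
\end{lem}

\begin{proof}
By taking products, it suffices to treat one coordinate. Let $K_0(0,0)=3/2$, let $K_0(x,x)=1$ for $x\ge1$, let $K_0(x,y)=1/2$ if $|x-y|=1$, and let $K_0=0$ otherwise. Every row of $K_0$ sums to $2$. Put $b(u,x)=\binom ux(1-\theta)^x\theta^{u-x}$ and
\[
K(x,y):=(1-\theta)\sum_{u,v}K_0(u,v)\,b(u,x)\,b(v,y).
\]
We have $\sum_ub(u,x)=1/(1-\theta)$ and $\sum_{x+y=z}b(u,x)b(v,y)=b(u+v,z)$, which give (1) and (2). The standard bound $b(v,y)\ll(\theta y)^{-1/2}$ and symmetry give (3).

For $z\ge1$, the distribution $K(x,z-x)$ arises as follows. Choose $s$ with probability $\binom{z+s}s(1-\theta)^{z+1}\theta^s$, divide $z+s$ balls as evenly as possible between two urns, and discard $s$ balls at random. Given $s$, the difference between the urns has mean at most $1$ in absolute value and variance $O(1+s)$. The mean of $s$ is $(z+1)\theta/(1-\theta)$, and (4) follows.
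\end{proof}

Fix $0<\kappa<1$; constants may now also depend on $\kappa$. We call $(t,r)$ \emph{admissible} if $r$ is large and
\[
\text{either}\quad t=0\quad\text{or}\quad r^{(1+\kappa)/d}\le t\le r^2.
\]
We write $N:=r^{1-1/d}$ and $\gamma:=\kappa/8d$. For $t>0$ we have $r/t=o(N)$.

\begin{prop}\label{prop:robust}
Let $(t,r)$ be admissible. Let $H\subseteq\Omega_t$ be finite, and let $Z\subseteq\Omega_{2t}$ satisfy $|Z|\le2r$ and $R_H\le\Delta$ on $Z$. Then
\[
|Z|\ \le\ 2^d|H|+O\big(r^{-\gamma}(\Delta^2\,\partial Z+N)\big).
\]
If $t=0$, we may add $\frac{d-1}{2d}\sum_{i=1}^d|Z\cap\{z_i=0\}|$ to the left side.
\end{prop}

\begin{proof}
Replace $H$ by $H^*$. Each vertical line now has at most $\Delta$ points with $1\le R_H\le\Delta$, so $\tau:=\tau(H,Z)\le\Delta^2\,\partial Z$. If $t>0$, apply Lemma \ref{lem:layer} as well. Then $Z$ is settled, and $\tau$ has grown by at most a constant factor.

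Let $a(x)$ and $g(z)$ count the points of $H$ and $Z$ on vertical lines. For two lines $x,y$, let $f(x,y)$ count the points of $Z$ on the line $x+y$ which lie below the sum of their entry points. Put $h(x,y)=\big(g(x+y)-f(x,y)-a(x)-a(y)\big)_+$. By \eqref{eq:line} the two lines contribute at least $h^2/2$ to $\tau$, so $\sum h^2\le2\tau$. Multiply $g(x+y)\le a(x)+a(y)+h+f$ by $K(x,y)$ and sum. By Lemma \ref{lem:kernel}(1) and (2),
\begin{equation}\label{eq:K}
|Z|+\frac{1-\theta}2\sum_{i<d}|Z\cap\{z_i=0\}|\ \le\ 2^d|H|+\sum Kh+\sum Kf.
\end{equation}

Put $\rho=r^{1/d}$, $\eta=\kappa/4$, $\theta=\rho^{2\eta-1}$ and $\lambda=\rho^{1-\eta}$. Use Lemma \ref{lem:kernel}(3) when $\|x+y\|>\lambda$, and Cauchy--Schwarz otherwise. This gives
\[
\sum Kh\ \ll\ \tau(\theta\lambda)^{-1/2}+(\lambda^{d-1}\tau)^{1/2}\ \ll\ \rho^{-\eta/2}(\tau+N)=r^{-\gamma}(\tau+N).
\]
Next, $f(x,y)=0$ unless $t$ lies strictly between $\|x\|$ and $\|y\|$. In that case every point counted by $f$ has last coordinate less than $\big|\|x\|-\|y\|\big|$. So for $t>0$, Markov's inequality, Lemma \ref{lem:kernel}(4) and \eqref{eq:settled} give
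\[
\sum Kf\ \ll\ \sum_{z\in Z}\frac{1+\sqrt{\theta\|z\|}}{z_d+1}\ \ll\ r\sqrt{\theta/t}\,\log t\ \ll\ N\rho^{-\eta}\log r.
\]
This proves the first statement. For $t=0$, average \eqref{eq:K} over the $d$ choices of vertical direction, and note that $\theta\le r^{-\gamma}$.
\end{proof}

\section{Exponential Bounds}\label{sec:exp}

Throughout this section $(t,r)$ is admissible, probabilities refer to $\pp_t$, and $\cE=\cE(t,r)$. For $A\in\cE$, the \emph{defect} $\df A$ is the least $E\in\N$ for which some set $C$ satisfies
\begin{equation}\label{eq:def}
A\subseteq C\subseteq\Omega_t,\qquad 2^d|\Omega_t\setminus C|\le r+E,\qquad |F(C)|\ge r-E.
\end{equation}
Taking $C=\Omega_t$ shows that $\df A\le r$. For an optimal $C$, let $G$ be the set in Proposition \ref{prop:exact}. Both $G$ and $F(A)$ contain $F(C)$, and each exceeds it by at most $2\df A$ points. Hence $N\le\partial F(A)\ll\df A+o(N)$. So for some $c_0>0$,
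\begin{equation}\label{eq:struct}
c_0N\le\df A\le r,\qquad \partial G+\partial F(A)+|G\setminus F(C)|+|F(A)\setminus F(C)|\ll\df A.
\end{equation}
The lower set $J:=\{x\in\Omega_t:2x\in G\}$ contains $\lfloor z/2\rfloor$ for each $z\in G$ with $\|z\|\ge2t+d$. As each layer has at most $\partial G$ points of $G$,
\begin{equation}\label{eq:J}
|J|\ge r/2^d-O(\df A),\qquad \partial J\ll\df A.
\end{equation}
Our goal is the following estimate.

\begin{prop}\label{prop:key}
For all $E\ge0$ we have $\pp_t(\cE,\ \df A>E)\ll q^{r/2^d}e^{-cE}$. In particular, $\pp_t(\cE)\ll q^{r/2^d}e^{-cN}$.
\end{prop}

The proof has three steps. We first use the geometry of $C$ to find most of the holes of $A$ very cheaply. A container algorithm then finds almost all the others. Finally, a two-round exposure shows that the defect is very likely to be much smaller than we assumed. Let $U:=\Omega_t\cap T_{r^3}$. By Lemma \ref{lem:far}, $F(A)\subseteq U$ except with probability $O(e^{-cr^3})$.

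\begin{lem}\label{lem:coarse}
Let $E\le2r$, and let $1\le w\le E$ be an integer. There is a family of $\exp(O(\frac Ew\log r))$ sets $H_0\subseteq U$, each of size at least $r/2^d-O(wE)$, such that every $A\in\cE$ with $\df A\le E$ avoids one of them.
\end{lem}

\begin{proof}
Take $C,G,J$ as above, and let $H=\Omega_t\setminus C$. We have $J\subseteq U$, since $G$ is a lower set with $O(r)$ points. If $x\in J\setminus H$ then $2x\in G\setminus F(C)$. With \eqref{eq:def} and \eqref{eq:J}, this shows that $|H\setminus J|\ll E$.

Sort the vertical lines meeting $J$ by their first coordinate modulo $w$. Choose a residue class with $O(E/w)$ lines, and record the top point of $J$ on each of them. Let $J_1\subseteq J$ consist of the $x\in\Omega_t$ such that $x+we_d$ is coordinatewise at most some recorded point. If $x\in\Omega_t$ and $x+we_1+we_d\in J$, then $x\in J_1$. Hence $|J\setminus J_1|\le w\,\partial J\ll wE$.

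Call a vertical line \emph{bad} if it meets $C\cap J_1$. On a bad line, let $x$ be the lowest point of $C$, let $y$ be the top point of $J$, and let $h=y_d-x_d\ge w$. For $1\le i\le h$ the sum $x+(y+ie_d)$ is at most $2y$, so it lies in $G$. Thus either $y+ie_d\in H\setminus J$, or this sum belongs to $G\setminus F(C)$. Different lines and different $i$ give different points. So the sum of $h$ over all bad lines is $O(E)$, and there are $O(E/w)$ bad lines.

Record $x$ for each bad line, and delete from $J_1$ the points of that line at or above $x$. This removes $O(E)$ points and leaves a set $H_0$ disjoint from $C$. It is determined by the $O(E/w)$ recorded points.
\end{proof}

The next lemma is a variant of the Kleitman--Winston algorithm \cite{KW}. Related container arguments for sumsets appear in \cite{Ca,CCMMS,LMS,NV}. For us it matters that the cost depends only on the number $u$ of \emph{additional} holes sought.

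\begin{lem}\label{lem:cont}
Let $H_0\subseteq U$, let $b\ge1$ be an integer, and let $u\ge b$. There are $\Xi=\exp(O(\frac ub\log r))$, a family of at most $\Xi$ subsets of $U$, and an event of probability at most $\Xi q^{|H_0|+u}$ with the following property. Outside this event, if $A\cap H_0=\emptyset$ and $F(A)\subseteq U$, then $A$ avoids some $H$ in the family for which $R_H\le b^2$ at all but $O(u/b)$ points of $F(A)$.
\end{lem}

\begin{proof}
Order $U$, and start with $H=H_0$ and $Z=\emptyset$. At each stage let $\Gamma$ be the graph on $U\setminus H$ which joins distinct points whose sum lies in $Z$. Choose a constant $B$ with $(1-p^2)^{B/2}\le q$. Repeatedly perform the first applicable step below.
\begin{enumerate}
\item If $|H\setminus H_0|\ge u$, or if $\Gamma$ has at least $Bbu$ edges, stop and declare failure.
\item If some vertex has degree $b$, take the first such $v$. If $v\notin A$, add $v$ to $H$. If $v\in A$, record $v$ and add its neighbors to $H$.
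\item If some $z\in F(A)\setminus Z$ has $R_H(z)>b^2$, record the first such $z$ and add it to $Z$.
\item Stop and output $H$.
\end{enumerate}
Since $Z\subseteq F(A)$, no edge lies inside $A$, and so $H$ stays disjoint from $A$. Step (3) adds a matching, so degrees never exceed $b$. At most $u/b+1$ vertices are recorded. Before any use of step (3), fewer than $(B+1)bu$ edges have ever been created, and each use creates at least $b^2/2$. Hence $|Z|\ll u/b$.

The lists of recorded vertices and sums determine the whole run, so there are at most $\Xi$ runs. A failed run forces $A$ either to avoid $|H_0|+u$ given points, or to avoid $H_0$ and contain no edge of a given matching of size at least $Bu/2$ outside $H_0$. Either event has probability at most $q^{|H_0|+u}$.
\end{proof}

Put $\delta:=\gamma/20$, $w:=\lceil r^{2\delta}\rceil$ and $\Delta:=w^4$. Given $E$, we say that $H$ \emph{fits} $A$ if $A\cap H=\emptyset$ and $R_H\le\Delta$ at all but $Er^{-\delta}$ points of $F(A)$. Apply Lemma \ref{lem:cont} to each set from Lemma \ref{lem:coarse}, with $b=w^2$ and with $u$ a large constant multiple of $wE$. We obtain the following.

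\begin{cor}\label{cor:cover}
Let $c_0N\le E\le2r$. There is a family $\mathcal H$ of at most $\exp(Er^{-\delta})$ finite sets such that, outside an event of probability $q^{r/2^d+E}$, every $A\in\cE$ with $\df A\le E$ is fitted by some $H\in\mathcal H$.
\end{cor}

With this choice of $\Delta$, the error in Proposition \ref{prop:robust} is $O(Er^{-\delta})$ whenever $\partial Z\ll E$.

\begin{lem}\label{lem:expose}
Let $H\subseteq\Omega_t$ and $\Phi\subseteq\Omega_{2t}$ be finite, and let $g\ge1$. Given $A\cap H=\emptyset$, one of the following holds with probability at least $1-2e^{-g}$.
\begin{enumerate}
\item $|\Phi\cap(A+A)|>g$.
\item Some $C$ with $A\subseteq C\subseteq\Omega_t$ has $|\Omega_t\setminus C|\le|H|+O(g)$ and $|\Phi\cap(C+C)|\ll g$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal collection of disjoint sets $\{x,y\}\subseteq\Omega_t\setminus H$, allowing $x=y$, whose sums $x+y$ are distinct points of $\Phi$. Let $B$ be a large constant. If there are more than $Bg$ such sets, Chernoff's inequality gives (1) with probability at least $1-e^{-g}$. Otherwise let $V_1$ be their union, let $Z_1$ be the set of their sums, and reveal $A\cap V_1$.

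Next take a maximal collection of pairs $(x,y)$, with $x\in A\cap V_1$ and $y\in\Omega_t\setminus(H\cup V_1)$, whose points $y$ are distinct and whose sums are distinct points of $\Phi$. If there are more than $Bg$, then (1) again holds with probability at least $1-e^{-g}$. Otherwise let $V_2$ be the set of these $y$, and let $Z_2$ be the set of sums.

Obtain $C$ from $\Omega_t\setminus H$ by deleting $(V_1\cup V_2)\setminus A$. Suppose $x,y\in C$ and $x+y\in\Phi\setminus(Z_1\cup Z_2)$. By the first maximality we may assume $x\in V_1$, so $x\in A$. By the second, $y\in V_1\cup V_2$, so $y\in A$. Hence $\Phi\cap(C+C)\subseteq Z_1\cup Z_2\cup(A+A)$, and (2) holds unless (1) does.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:struct} and dyadic summation, it suffices to prove the bound for the event $E/2<\df A\le E$, where $c_0N\le E\le2r$. Let $\mathcal H$ be as in Corollary \ref{cor:cover}, and put $g=\epsilon E$ for a small constant $\epsilon>0$. The sets $H\in\mathcal H$ with $2^d|H|>r+g$ contribute at most $|\mathcal H|q^{(r+g)/2^d}$, which is acceptable.

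Let $H$ be any other member of $\mathcal H$, and suppose it fits some $A$ in our event. Let $\Phi:=\{z\in\Omega_{2t}:R_H(z)\le\Delta\}$, a finite set depending only on $H$. The set $Z=\Phi\cap F(A)$ has $r-o(E)$ points, and $\partial Z\ll E$ by \eqref{eq:struct}. Proposition \ref{prop:robust} gives
\[
|H|\ge r/2^d-o(E).
\]
Moreover $|\Phi\cap(A+A)|\le2g$. Otherwise we could add $\lceil2g\rceil$ more points of $\Phi$ to $Z$, and the same proposition would give $r+2g\le r+g+o(E)$.

Now apply Lemma \ref{lem:expose} with $2g$ in place of $g$. We have just seen that (1) fails for $A$. If (2) held, then $2^d|\Omega_t\setminus C|\le r+O(g)$ and $|F(C)|\ge|\Phi|-O(g)\ge r-O(g)$. This would give $\df A\ll g$, contradicting $\df A>E/2$ when $\epsilon$ is small. So the sets $A$ in our event which are fitted by $H$ have total probability at most $2q^{|H|}e^{-2g}$. Summing over the $e^{o(E)}$ choices of $H$ completes the proof.
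\end{proof}

\section{The Shape of the Missing Sums}\label{sec:shape}

We now use the sharp constant in Proposition \ref{prop:robust} to single out the simplex. We need the following theorem of van Hintum, Spink and Tiba \cite{HST}: there is $\epsilon_d>0$ such that every measurable $Y\subseteq\R^d$ of finite positive volume with $\vol(\frac{Y+Y}2\setminus Y)\le\epsilon_d\vol Y$ satisfies
\begin{equation}\label{eq:HST}
\vol(\conv Y\setminus Y)\ \ll\ \vol\big(\tfrac{Y+Y}2\setminus Y\big).
\end{equation}
The use of a supporting hyperplane at a diagonal point below is taken from de Fernex, Ein and Musta\c t\u a \cite{dFEM}.

\begin{prop}\label{prop:shape}
There is $\kappa_0\in(0,1)$ such that, with $t$ as in \eqref{eq:ktr},
\[
\pp\big(\ord A\ge t-t^{1-\kappa_0}\mid M=k\big)\to1\qquad(k\to\infty).
\]
\end{prop}

\begin{proof}
We apply \S\ref{sec:exp} to the pair $(0,k)$, with $\kappa=1/2$. Thus $N=k^{1-1/d}$. Put $\epsilon=k^{-\delta/2}$.

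\emph{The surface area.} The lower bound in Theorem \ref{thm:main} gives $\log_qy(k)\le k/2^d+a_dN+o(\epsilon N)$. Use Proposition \ref{prop:key} and Corollary \ref{cor:cover}, with $E$ a large constant multiple of $N$, and take a union bound over the large members of $\mathcal H$. Outside an event of probability $o(y(k))$, every $A$ with $M=k$ has $\df A\ll N$ and is fitted by some $H$ with
\[
|H|\le k/2^d+a_dN+\epsilon N.
\]
Fix such an $A$, and take $C$ and $G$ as in \eqref{eq:struct}. Let $Z$ be the set of points of $G\cup F(A)$ at which $R_{H^*}\le\Delta$. Then $|Z|\ge k-\epsilon N$ and $\partial Z\ll N$. The set $Z_0:=Z\cap G$ is downward closed, so $\partial Z_0\le\sum_i|Z\cap\{z_i=0\}|$. Proposition \ref{prop:robust}, applied to $H^*$ and $Z$, now gives
\begin{equation}\label{eq:surf}
\partial Z_0\ \le\ \frac{2d}{d-1}\,2^da_dN+O(\epsilon N)=\frac{d\,(d!\,k)^{1-1/d}}{(d-1)!}+O(\epsilon N).
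\end{equation}
Also $Z_0$, $G$ and $F(C)$ differ in only $O(N)$ points.

\emph{Convexity.} Write $\widehat X=X+[0,1)^d$. Let $H_1=(\N^d\setminus C)^*$, and let $S$ be the dilate of $\widehat{H_1}$ by the factor $2$. If $\xi,\eta\in\R^d_{\ge0}\setminus\widehat{H_1}$, then $\xi+\eta\notin\widehat G$. Thus midpoints of points outside $S$ avoid $\widehat G$. In particular $\widehat G\subseteq S$, and $\vol(S\setminus\widehat G)=2^d|H_1|-|G|\ll N$.

Apply \eqref{eq:HST} to $Y=[0,\Lambda]^d\setminus S$, with $\Lambda$ very large. Both $Y$ and $\conv Y$ are closed upward within the cube. Let $Q$ be the complement in $\R^d_{\ge0}$ of the closure of $\conv Y+\R^d_{\ge0}$. Then $Q\subseteq S$ is downward closed, its complement in the orthant is convex, and it differs from $\widehat{Z_0}$ in volume $O(N)$.

\emph{The simplex.} Rescale so that $\vol Q=1/d!$. Let $\mathbf1=(1,\dots,1)$, and let $\sigma\mathbf1$ be the point where the diagonal leaves $Q$. A supporting hyperplane at this point cuts off a simplex $\{\xi\ge0:\sum b_i\xi_i<1\}$ contained in $Q$. Hence
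\[
b_i>0,\qquad\prod b_i\ge1,\qquad\sum b_i=1/\sigma.
\]
Put $\sigma'=\max(\sigma,1/2d)$ and $h=\sqrt\epsilon$. Since $\sigma'\mathbf1\notin Q$, convexity gives
\[
\{\xi\in Q:\min_i\xi_i\ge h\}\ \subseteq\ h\mathbf1+(1-h/\sigma')Q.
\]
So the part of $Q$ with $\min_i\xi_i<h$ has volume at least $h/(\sigma'(d-1)!)-O(h^2)$. By \eqref{eq:surf}, and since $N/k\le\epsilon$, this volume is at most $hd/(d-1)!+O(\epsilon)$. Therefore $1/\sigma'\le d+O(\sqrt\epsilon)$, which forces $\sigma'=\sigma$. It follows that $\sum_i(b_i-1-\log b_i)\ll\sqrt\epsilon$, and so $b_i=1+O(\epsilon^{1/4})$ for every $i$.

Undoing the scaling, all but $O(\epsilon^{1/4}k)$ points of $T_{2t}$ lie in $F(C)$. Take $x\in A$ with $\|x\|=s:=\ord A$. If $x+y\in F(C)$ then $y\notin C$. Letting $y$ run over $T_{2t-s}$, we find
\[
\beta(2t-s)-O(\epsilon^{1/4}k)\ \le\ |\N^d\setminus C|\ \le\ \beta(t)+O(N).
\]
Thus $t-s\ll\epsilon^{1/4}t$, as required.
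\end{proof}

\section{Estimates for $y(k)$ and $m(k)$}\label{sec:main}

Proposition \ref{prop:key} with $t=0$ and the lower bound of \S\ref{sec:corners} show that
\begin{equation}\label{eq:rough}
y(j)=q^{j/2^d}\exp\big(-\Theta(j^{1-1/d})+O(1)\big).
\end{equation}
The same estimate follows for $y^{*d}(j)$.

\begin{lem}\label{lem:local}
As $t\to\infty$, we have $\pp_t(\cE(t,r))\sim y^{*d}(r)$ uniformly for $r\le t^{1+1/d}$.
\end{lem}

\begin{proof}
Put $E=t/\log^2t$. We claim that for all such $r$, both
\begin{equation}\label{eq:local}
\pp_t\big(\cE(t,r),\ F(A)\not\subseteq W(t/8)\big)\quad\text{and}\quad\pp_0\big(M=r,\ F(A)\not\subseteq T_{t/8}\big)
\end{equation}
are $O(q^{r/2^d}e^{-cE})$. For $r\le\sqrt t$ this follows from Lemma \ref{lem:far}. Otherwise $(t,r)$ and $(0,r)$ are admissible with $\kappa=1/4$, and one argument handles both.

By Proposition \ref{prop:key} we may assume that $\df A\le E$, and also that $F(A)\subseteq U$. The set $G$ is determined by its top points on vertical lines, so \eqref{eq:struct} leaves $\exp(O(E\log t))=e^{o(t)}$ possibilities for $F=F(A)$. Fix one of them. Then $A$ avoids $J':=\{x:2x\in F\}$. By \eqref{eq:struct} and \eqref{eq:J}, $|J'|\ge r/2^d-O(E)$ and $\partial J'\ll E$. The second bound shows that every line contains $O(E)$ points of $J'$. By Lemma \ref{lem:far}, a point of $F$ away from the corners has $\gg t$ disjoint representations avoiding $J'$. So this $F$ occurs with probability at most $q^{r/2^d-O(E)}e^{-ct}$, and the claim follows.

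Since $r^{1-1/d}\le t^{1-1/d^2}=o(E)$, the errors \eqref{eq:local} are negligible compared with \eqref{eq:rough}, even after convolution. Finally, if $F(A)\subseteq W(t/8)$ then $A+A$ meets $L_{2t}$, so $A$ is grounded. The result now follows from Lemma \ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}, \ref{thm:shape} and \ref{thm:self}]
Let $k$ be large. By Proposition \ref{prop:shape} and \eqref{eq:order},
\begin{equation}\label{eq:sum}
y(k)\ \sim\sum_{t-t^{1-\kappa_0}\le s\le t}P_s,\qquad P_s:=\pp(M=k,\ \ord A=s)=q^{\beta(s)}\pp_s(\cE(s,r_s)),
\end{equation}
where $r_s:=k-\beta(2s)\ll s^{d-\kappa_0}$. If $r_s\ge\sqrt s$, then $(s,r_s)$ is admissible with $\kappa=\kappa_0/d$, and we apply Proposition \ref{prop:key}. Otherwise we apply Lemma \ref{lem:local} and \eqref{eq:rough}. In both cases
\[
P_s\ \ll\ q^{k/2^d+\zeta(s)}\exp\big(-cr_s^{1-1/d}\big).
\]
For $s=t$ this is the bound in Theorem \ref{thm:main}. For $s<t$ we have
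\begin{equation}\label{eq:zeta}
r_s\asymp(t-s)t^{d-1},\qquad \zeta(t)-\zeta(s)\ll r_s/t.
\end{equation}
In our range $r_s/t=o(r_s^{1-1/d})$, so
\begin{equation}\label{eq:Ps}
P_s\ \ll\ q^{k/2^d+\zeta(t)}\exp\Big(-c\big((t-s)t^{d-1}\big)^{1-1/d}\Big)\qquad(s<t).
\end{equation}
Since $r\ll t^{d-1}$, summing over $s$ proves the upper bound in Theorem \ref{thm:main}.

Now compare \eqref{eq:Ps} with the lower bound in Theorem \ref{thm:main}. If $B$ is large, the terms with $s<t-B$ sum to $o(y(k))$. If $r\le ct^{d-1}$ with $c$ small, all the terms with $s<t$ sum to $o(y(k))$. For $d\ge3$ this proves Theorem \ref{thm:shape}. It also proves Theorem \ref{thm:self}, by Lemma \ref{lem:local}, because then $t^{1+1/d}=o(t^{d-1})$.

For $d=2$ it remains to discard the terms with $t-B\le s<t$. For $t-B\le s\le t$ we have $r_s\ll t$, so Lemma \ref{lem:local} applies. Corollary \ref{cor:two} and the concavity of the square root give $\log_qy^{*2}(j)=j/4+a_2\sqrt j+O(1+j^{1/4})$. Hence
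\[
\log_q(P_s/P_t)=a_2\big(\sqrt{r_s}-\sqrt r\big)+O(t^{1/4})\gg\sqrt t\qquad(t-B\le s<t).
\]
Thus $y(k)\sim P_t\sim q^{\beta(t)}y^{*2}(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divots}]
A point of $[0,2n-2]^d$ at distance at least $n/4$ from every corner has $\gg n$ disjoint representations. The sums nearer to the $2^d$ corners depend on disjoint parts of $A$. Hence $m_n(k)=y^{*2^d}(k)+O(e^{-cn})$, so $m=y^{*2^d}$. In particular $m(k)\gg y(k)$.

For the upper bound, consider a term $\prod y(k_i)$ of the convolution whose largest part is $k-j$. Fix a small $\eta>0$. If $j\ge\eta k$, then $\sum k_i^{1-1/d}\ge(1-\eta)^{-1/d}k^{1-1/d}$. By Corollary \ref{cor:two}, all such terms sum to $o(y(k))$.

If $j<\eta k$, write $k-j=\beta(2s)+r'$ as in \eqref{eq:ktr}, so that $r_s=r'+j$. By Theorem \ref{thm:main} and \eqref{eq:rough}, the term is $O\big(q^{k/2^d+\zeta(s)}\exp(-cr_s^{1-1/d})\big)$. Each $s$ arises from $O\big((1+r_s)^{2^d}\big)$ terms. By \eqref{eq:zeta}, $\zeta(t)-\zeta(s)\ll\eta^{1/d}r_s^{1-1/d}$ for large $k$, and this is absorbed when $\eta$ is small. The $r_s$ are distinct integers, all at least $r$. Summing over $s$ therefore gives the upper bound of Theorem \ref{thm:main} for $m(k)$.

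Finally, $y$ and $m$ are both $\Theta(q^{\beta(t)})$ at $\beta(2t)$. On the other hand, $\beta(2t)-1=\beta(2t-2)+r$ with $r\asymp t^{d-1}$ and $\beta(t-1)+r/2^d=\beta(t)+O(t^{d-2})$. Since $(d-1)^2/d>d-2$, the estimate for the ratios follows. Both distributions tend to zero and increase infinitely often, so they have infinitely many modes.
\end{proof}

\section{Conjectures and Future Research}\label{sec:future}

For $d\ge3$ our constants $c_1$ and $c_2$ do not match. We expect that the answer found in the plane persists.

\begin{conj}
For every $d\ge2$, we have $y(k)\sim q^{\beta(t)}y^{*d}(r)$ as $k\to\infty$, with no restriction on the remainder $r$ in \eqref{eq:ktr}.
\end{conj}

The obstacle is a thin tube of missing sums along an edge of $\Omega_{2t}$. Such a tube has defect of order only $t$, and Lemma \ref{lem:local} cannot exclude it once $r^{1-1/d}$ is larger than this. One approach is to extend \S\ref{sec:iso} to the polyhedra obtained by cutting off corners repeatedly.

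One may also replace $\N^d$ by the lattice points of another rational cone. The simplex is favored here because of the arithmetic of the facet $\|x\|=t$. Which shapes arise for other cones, and for which cones is the surface term in $\log_qy(k)$ positive? Finally, we have kept $p$ fixed. It would be interesting to know how large $k$ must be, as $p\to0$, before the first divot appears.

\end{document}
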